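\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\smn}{S_{m,n}}
\newcommand{\dom}{K\text{-Dom}_{m,n}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\pb}{\bar{p}}
\newcommand{\qb}{\bar{q}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfm}{\mathfrak{m}}
\DeclareMathOperator{\kdim}{k-dim}
\DeclareMathOperator{\gdim}{g-dim}
\DeclareMathOperator{\wdim}{w-dim}
\DeclareMathOperator{\hgt}{ht}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Dimension of $D$-semianalytic sets without normalization]
{Dimension of $D$-semianalytic sets over non-Archimedean fields without normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 32B20; Secondary 03C10, 12J25}

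\begin{abstract}
We give a short proof of \c{C}elikler's theorem that the weak, geometric and Krull
dimensions of a $D$-semianalytic set agree in characteristic $0$. Parameterized
normalization is replaced by the fact that separated power series are bounded
functions. The same method gives his theorem on dimensions of fibers and projections.
\end{abstract}

\maketitle

\section{Introduction and Notation}

This paper contains a new proof of the main result of \c{C}elikler's dimension theory
for $D$-semianalytic sets, Theorem 6.2 of \cite{cel}. That result (Theorem \ref{main}
below) concerns an arbitrary complete non-Archimedean field $K$ of characteristic $0$.
It says that if $X$ is the set of $K$-rational zeros of an ideal $I$ in a generalized
ring of fractions $B$, and $I$ is the full ideal of $X$, then
$$\wdim X=\gdim X=\kdim B/I.$$
Here the weak dimension is measured by somewhere dense coordinate projections, the
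geometric dimension is measured by coordinate projections with interior (see Definition
\ref{dims}), and $\kdim$ is the Krull dimension. We also reprove the additivity
theorem of \cite{cel} (Theorem \ref{add} below), and we show by an example that the
hypothesis on the characteristic cannot be removed from the main result.

The hard inequality is $\wdim X\leq\kdim B/I$. Since $K$ need not be locally compact,
a local description of $X$ does not prevent infinitely many small pieces of $X$ from
having a dense projection. In \cite{cel} this is overcome by the Parameterized
Normalization Lemma and its refinements. The set is repeatedly subdivided, each piece
is normalized by Weierstrass division relative to the parameters, and the Krull
dimension is followed through the construction. Our argument is instead the following.
Separated power series are bounded, so the fiber ideal over any point in the
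\emph{closure} of a projection is a proper ideal. If this closure contains a polydisc
in $K^e$, then the $e$ coordinates of such a point can be chosen one after another so
that each lowers the Krull dimension. Hence the Krull dimension is at least $e$. The
opposite inequality needs only one point at which a Jacobian matrix has maximal rank.
The whole proof takes place in a single ring of separated power series, and the only
structure theorem it uses is that this ring is Noetherian and regular of the expected
dimension, a fact which \cite{cel} uses as well. We do not recover the Parameterized
Normalization Lemma itself, which has other applications (see \cite{cel2}).

Let us describe some related work. The language underlying $D$-semianalytic sets was
introduced by Lipshitz in \cite{rigid}. For points in an algebraically closed field,
dimension theory and smooth stratification are due to Lipshitz and Robinson
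\cite{strat}, and Martin \cite{martin} gave a second treatment of dimension using
quantifier elimination and Berkovich spaces. For henselian fields of characteristic $0$
with analytic structure, a dimension theory of all definable sets comes from the work
of Cluckers and Lipshitz \cite{cl} and from Hensel minimality \cite{hmin1,hmin2}. These
theories rest on preparation and quantifier elimination theorems, and we make no use of
them. For the comparison with $\kdim B/I$ over a general field, the only earlier proof
known to us is that of \cite{cel}.

The individual tools are old; what we contribute is the observation that together they
make normalization unnecessary. Lemma \ref{proper} is the familiar fact from Banach
algebras that the joint spectrum of bounded functions contains the closure of their
range. Over an algebraically closed field a closedness statement of this kind is used,
for another purpose, in the proof of Theorem 3.4 of \cite{cel2}. Lemma \ref{slice} is
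the usual argument with generic hyperplane sections. The use of a point of maximal rank
in Lemma \ref{graph} goes back to Whitney \cite{whitney}, and versions for Noetherian
rings closed under differentiation appear in the work of Wilkie \cite{wilkie} and Servi
\cite{servi}. The plan of getting the lower bound from a prime component and the
Implicit Function Theorem is also that of \cite{strat} and \cite{cel}. Lemma
\ref{closed} uses the standard proof, by minors, of the semicontinuity of
Hilbert--Samuel functions.

The outline is as follows. Section 2 lists the results that we quote. The upper bound
for the weak dimension is proved in Section 3 and the lower bound for the geometric
dimension is prepared in Section 4, in both cases for arbitrary subsets of a polydisc.
In Section 5 we apply these results to $D$-semianalytic sets.

We fix a field $K$, complete for a non-trivial non-Archimedean norm, with valuation
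ring $K^{\circ}$ and maximal ideal $K^{\circ\circ}$. We put
$\Omega_{m,n}:=(K^{\circ})^m\times(K^{\circ\circ})^n$, an open subset of $K^{m+n}$.
The definitions below are those of \cite{RoSPS} and \cite{cel}.

\begin{defn}\label{separ}
Fix a complete quasi-Noetherian subring $E\subset K^{\circ}$, taken to be a discrete
valuation ring if $K$ has positive characteristic. The ring $\smn=\smn(E,K)$ of
\emph{separated power series} in $x=(x_1,\dots,x_m)$ and $\rho=(\rho_1,\dots,\rho_n)$
consists of the $K$-multiples of elements of the rings $C\langle x\rangle[[\rho]]$.
Here $C\subset K^{\circ}$ is any ring obtained from $E$ by adjoining a sequence in
$K^{\circ}$ tending to $0$, inverting the elements of norm $1$, and completing. We
write $\|f\|$ for the supremum of the norms of the coefficients of $f$, which is
finite.
\end{defn}

\begin{defn}\label{grf}
Let $S$ be the ring of separated power series in $x$, $\rho$ and further variables
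$w_1,\dots,w_l$, each of either kind, and let $\Omega$ be the corresponding polydisc.
A \emph{generalized ring of fractions} over $\smn$ is a ring presented as
\begin{equation}\label{pres}
B=S/(h_1,\dots,h_l),\qquad h_k=b_kw_k-a_k,
\end{equation}
where $a_k,b_k\in S$ involve only $x,\rho,w_1,\dots,w_{k-1}$. The projection to
$\Omega_{m,n}$ is injective on
$$\{\qb\in\Omega: h_k(\qb)=0\text{ and }b_k(\qb)\neq0\text{ for all }k\},$$
and the image of this set is denoted $\dom B$. Through this bijection the elements of
$B$ become functions on $\dom B$. For an ideal $I\subset B$ we denote the set of its
zeros by $\dom B\cap V(I)_K$. Finite unions of such sets are called
\emph{$D$-semianalytic}. For $X\subset\dom B$, the ideal of all elements of $B$
vanishing on $X$ is denoted $\I(X)$.
\end{defn}

\begin{defn}\label{dims}
Let $X\subset K^s$ be nonempty. Its \emph{geometric dimension} $\gdim X$ is the
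largest $e$ for which some coordinate projection of $X$ to $K^e$ has an interior point.
Its \emph{weak dimension} $\wdim X$ is the largest $e$ for which some coordinate
projection of $X$ to $K^e$ is somewhere dense, that is, has a closure with an interior
point. The empty set and the zero ring have dimension $-1$.
\end{defn}

Clearly $\gdim X\leq\wdim X$. Since a finite union of nowhere dense sets is nowhere
dense, the weak dimension of a finite union is the maximum of the weak dimensions of
its members.

\section{Preliminaries}

Here we record everything that is used without proof. Let $S$ be a ring of separated
power series in $s$ variables and $\Omega\subset K^s$ its polydisc. We will not need to
distinguish the two kinds of variables, and we call them all $z_1,\dots,z_s$. For an
ideal $J\subset S$ let $V(J)$ be its set of zeros in $\Omega$. For $Z\subset\Omega$ let
$\I(Z)\subset S$ be the ideal of series vanishing on $Z$, and put
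$\mfm_{\pb}:=\I(\{\pb\})$.

It is immediate from Definition \ref{separ} that $S$ contains $K[z]$ and is closed
under partial derivatives, that each $f\in S$ converges on $\Omega$ and is given near
each point by its Taylor series, and that
\begin{equation}\label{bounded}
|f(\qb)|\leq\|f\|\qquad\text{for all }\qb\in\Omega.
\end{equation}

The next theorem is taken from Section 2.2, Corollary 4.2.2 and Theorem 4.1.1 of
\cite{RoSPS}. Part (ii) is needed only for the additivity theorem.

\begin{thm}[Lipshitz--Robinson]\label{LR}
Let $\mfm$ be a maximal ideal of $S$.

i) $S$ is Noetherian, and $S_{\mfm}$ is a regular local ring of dimension $s$.

ii) $S/\mfm$ is algebraic over $K$.
\end{thm}

For the following see (10.8) of \cite{abh}. A power series is called convergent if it
converges in some neighborhood of its center.

\begin{thm}[Implicit Function Theorem]\label{ift}
Divide the variables into $u=(u_1,\dots,u_r)$ and $v=(v_1,\dots,v_{s-r})$. Let
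$f_1,\dots,f_r$ be convergent power series over $K$ centered at
$\pb=(\bar u,\bar v)$, with $f_i(\pb)=0$ and
$\det(\partial f_i/\partial u_j)(\pb)\neq0$. Then there is an $r$-tuple $\varphi$ of
convergent power series over $K$ centered at $\bar v$ such that
$\varphi(\bar v)=\bar u$ and $f_i(\varphi(v),v)=0$ for all $i$.
\end{thm}

We also use three textbook facts about a Noetherian local ring $(R,\mfm)$; see Theorems
14.2, 13.4 and 15.1 of \cite{matsu}. Only the first enters the proof of Theorem
\ref{main}.

\begin{itemize}
\item[(A)] If $R$ is regular, then $r$ elements of $\mfm$ which are linearly
independent in $\mfm/\mfm^2$ generate an ideal of height $r$.
\item[(B)] For large $k$ the length of $R/\mfm^{k+1}$ is a polynomial in $k$ of degree
$\kdim R$.
\item[(C)] If $R\to R'$ is a homomorphism to a Noetherian local ring whose maximal
ideal is $\mfm R'$, then $\kdim R\geq\kdim R'$.
\end{itemize}

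\section{Hyperplane Sections and Weak Dimension}

In this section we bound the weak dimension by the Krull dimension. The characteristic
of $K$ is arbitrary. Let $\pi:K^s\to K^e$ be a coordinate projection, and number the
variables so that $\pi(z)=(z_1,\dots,z_e)$. For an ideal $J\subset S$ and $c\in K^e$
put
$$J(c):=J+(z_1-c_1,\dots,z_e-c_e).$$

\begin{lem}\label{proper}
If $c$ lies in the closure of $\pi(V(J))$, then $J(c)$ is a proper ideal.
\end{lem}

\begin{proof}
Suppose $1=f+\sum_i g_i\cdot(z_i-c_i)$ with $f\in J$ and $g_i\in S$. By
\eqref{bounded}, every $\qb=(q_1,\dots,q_s)\in V(J)$ satisfies
$1\leq\sum_i\|g_i\|\,|q_i-c_i|$. This fails when $\pi(\qb)$ is close enough to $c$.
\end{proof}

\begin{lem}\label{slice}
Let $d\geq0$. If $\kdim S/J(c)\geq d$ for all $c$ in a nonempty open subset of $K^e$,
then $\kdim S/J\geq d+e$.
\end{lem}

\begin{proof}
The open set contains a product $U_1\times\dots\times U_e$ of discs, and each disc is
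infinite. Starting from $J_0:=J$, we define $J_i:=J_{i-1}+(z_i-c_i)$, where
$c_i\in U_i$ is chosen so that $z_i-c_i$ lies in no minimal prime divisor of $J_{i-1}$.
This is possible because there are finitely many such primes, and each contains $z_i-a$
for at most one $a\in K$.

By hypothesis there is a chain of primes of length $d$ containing $J_e=J(c)$. A prime
containing $J_i$ is not minimal over $J_{i-1}$, so any chain of primes containing $J_i$
extends to a longer chain of primes containing $J_{i-1}$. After $e$ such steps we have
a chain of length $d+e$ containing $J$.
\end{proof}

\begin{cor}\label{upper}
For every subset $Z$ of $\Omega$ we have $\wdim Z\leq\kdim S/\I(Z)$.
\end{cor}

\begin{proof}
Put $J=\I(Z)$ and suppose that the closure of $\pi(Z)$ has interior in $K^e$. By Lemma
\ref{proper}, $\kdim S/J(c)\geq0$ for all $c$ in this closure. Lemma \ref{slice} with
$d=0$ gives $\kdim S/J\geq e$.
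\end{proof}

\section{Graphs and Geometric Dimension}

In this section we find an analytic graph of the right dimension on which $\I(Z)$
vanishes. The variables $w$ in the statement will later be the fractions of Definition
\ref{grf}, which must not be among the free variables of the graph. The case $l=0$, in
which there is no condition, is allowed.

\begin{lem}\label{graph}
Assume $\operatorname{Char}K=0$ and let $Z\subset\Omega$ be nonempty. Let
$w_1,\dots,w_l$ be some of the variables, and let $h_1,\dots,h_l\in\I(Z)$ be such that
$\det(\partial h_i/\partial w_j)$ has no zero on $Z$. Then there are a division of the
variables into two lists $u$ and $v$, a point $\pb=(\bar u,\bar v)\in Z$, and a tuple
$\varphi$ of convergent power series centered at $\bar v$ with
$\varphi(\bar v)=\bar u$, such that

i) $v$ contains at least $\kdim S/\I(Z)$ variables, and none of the $w_j$,

ii) $g(\varphi(v),v)=0$ for all $g\in\I(Z)$.
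\end{lem}

\begin{proof}
Let $\mfp$ be a minimal prime divisor of $\I(Z)$ with $\kdim S/\mfp=\kdim S/\I(Z)$, and
put $Z':=Z\cap V(\mfp)$. Choose $a\notin\mfp$ lying in all the other minimal prime
divisors. Then $a$ vanishes on $Z\setminus Z'$, so
$a\,\I(Z')\subset\I(Z)\subset\mfp$. Hence $\I(Z')=\mfp$, and in particular
$Z'\neq\emptyset$.

Choose $\pb\in Z'$ for which the space of gradients
$\{\nabla f(\pb):f\in\mfp\}\subset K^s$ has the largest possible dimension $r$. The
gradients of $h_1,\dots,h_l$ at $\pb$ are independent, so we can extend this list to
$f_1,\dots,f_r\in\mfp$ with independent gradients at $\pb$. In the matrix
$(\partial f_i/\partial z_j)(\pb)$ the columns belonging to $w_1,\dots,w_l$ are
independent. Extend them to $r$ independent columns, call the corresponding variables
$u$, and call the remaining $s-r$ variables $v$. Thus
$\Delta:=\det(\partial f_i/\partial u_j)$ does not vanish at $\pb$.

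The gradient at $\pb$ vanishes on $\mfm_{\pb}^2$, so the $f_i$ are independent in
$\mfm_{\pb}/\mfm_{\pb}^2$. By Theorem \ref{LR}(i) and (A) we have $\hgt\mfp\geq r$, and
so $\kdim S/\mfp\leq s-r$. This proves (i).

Let $\varphi$ be given by Theorem \ref{ift}. For $g\in S$ write
$g^*:=g(\varphi(v),v)\in K[[v-\bar v]]$, so that $f_i^*=0$, and put
$$\delta_jg:=\det\frac{\partial(f_1,\dots,f_r,g)}{\partial(u_1,\dots,u_r,v_j)}\in S.$$
If $g\in\mfp$, then $\delta_jg$ vanishes on $Z'$ by the maximality of $r$, and
therefore $\delta_jg\in\mfp$. Now substitute $u=\varphi(v)$ in this determinant and,
for each $k\leq r$, add $\partial\varphi_k/\partial v_j$ times the $k$-th column to the
last one. By the chain rule the last column becomes
$(0,\dots,0,\partial g^*/\partial v_j)$. Hence
\begin{equation}\label{chain}
(\delta_jg)^*=\Delta^*\cdot\frac{\partial g^*}{\partial v_j},
\end{equation}
where $\Delta^*$ is a unit of $K[[v-\bar v]]$.

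Suppose that $g^*\neq0$ for some $g\in\mfp$, and choose $g$ so that the order $\nu$ of
$g^*$ at $\bar v$ is least. Since $g(\pb)=0$ we have $\nu\geq1$. In characteristic $0$
some $\partial g^*/\partial v_j$ has order $\nu-1$, and by \eqref{chain} so does
$(\delta_jg)^*$. This contradicts the choice of $g$. Thus $g^*=0$ for all $g$ in
$\mfp\supset\I(Z)$, which proves (ii).
\end{proof}

\section{Applications to $D$-semianalytic Sets}

We now combine the two preceding sections. The first result is Theorem 6.2 of
\cite{cel}.

\begin{thm}\label{main}
Assume $\operatorname{Char}K=0$. Let $B$ be a generalized ring of fractions over
$\smn$, let $I$ be an ideal of $B$, and put $X=\dom B\cap V(I)_K$. If $I=\I(X)$, then
$$\wdim X=\gdim X=\kdim B/I.$$
\end{thm}

\begin{proof}
If $X$ is empty then $I=B$ and all three numbers are $-1$, so assume $X\neq\emptyset$.
Write $B$ as in \eqref{pres}, let $J$ be the preimage of $I$ in $S$, and put
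\begin{equation}\label{lift}
Z:=\{\qb\in V(J):(b_1\cdots b_l)(\qb)\neq0\}.
\end{equation}
Then $B/I=S/J$, the set $X$ is the projection of $Z$ to the coordinates $(x,\rho)$, and
the hypothesis on $I$ says that $J=\I(Z)$. Every coordinate projection of $X$ is a
coordinate projection of $Z$, so Corollary \ref{upper} gives
$$\gdim X\leq\wdim X\leq\wdim Z\leq\kdim B/I.$$

The matrix $(\partial h_i/\partial w_j)$ is triangular with determinant
$b_1\cdots b_l$, so Lemma \ref{graph} applies to $Z$. Let $U$ be a polydisc around
$\bar v$. If $U$ is small enough, then the graph of $\varphi$ over $U$ lies in
$\Omega$, a finite set of generators of $J$ vanishes on it, and $b_1\cdots b_l$ has no
zero on it. This graph is then contained in $Z$. The variables $v$ are among
$(x,\rho)$, so the projection of $X$ to these coordinates contains $U$. As there are at
least $\kdim B/I$ of them, $\gdim X\geq\kdim B/I$.
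\end{proof}

\begin{rem}
i) The restricted dimension $\dim_{\smn}B/I$ of Definition 3.1 of \cite{cel} is the
supremum of $\kdim(B/I)_{\mfm}$ over the maximal ideals containing none of the $b_k$.
It has the same value. Indeed it is at most $\kdim B/I$, and (C), applied to the map
$(S/J)_{\mfm_{\pb}}\to K[[v-\bar v]]$ given by $g\mapsto g^*$, shows that this bound is
attained at $\mfm_{\pb}$.

ii) Replacing $I$ by $\I(X)$ does not change $X$. Taking finite unions, we get
$\wdim X=\gdim X$ for every $D$-semianalytic set $X$ in characteristic $0$. Since $U$
can be taken arbitrarily small, a nonempty such $X$ has a point all of whose
neighborhoods in $X$ have geometric dimension $\gdim X$. This is Corollary 6.3 of
\cite{cel}.
\end{rem}

Next we turn to additivity. Lemma \ref{slice} already allows fibers of dimension $d$,
so we only need the corresponding form of Lemma \ref{proper}. We keep the notation of
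Section 3 and write $Z(c):=Z\cap\pi^{-1}(c)$.

\begin{lem}\label{closed}
Assume $\operatorname{Char}K=0$. Let $Z\subset\Omega$, $J=\I(Z)$ and $d\geq0$, and put
$Y=\{c\in K^e:\wdim Z(c)\geq d\}$. Then $\kdim S/J(c)\geq d$ for every $c$ in the
closure of $Y$.
\end{lem}

\begin{proof}
We may assume $Y\neq\emptyset$, so that $d\leq s$. For a maximal ideal $\mfm$ of $S$
with residue field $L$, consider the Taylor homomorphism
$$\tau:S\to L[[t_1,\dots,t_s]],\qquad
\tau(f)=\sum_{\alpha}\Bigl(\frac{\partial^{\alpha}f}{\alpha!}\bmod\mfm\Bigr)t^{\alpha},$$
and put $R_{\mfm}:=L[[t]]/(\tau(J),t_1,\dots,t_e)$. We are interested in the condition
\begin{equation}\label{hs}
\dim_L R_{\mfm}/(t)^{k+1}R_{\mfm}\geq\binom{k+d}{d}\qquad\text{for all }k\geq0.
\end{equation}
Fix finitely many generators $g_i$ of $J$. The vector space in \eqref{hs} is the
quotient of $L[t]/(t)^{k+1}$ by the span of the elements $t^{\beta}\tau(g_i)$ and
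$t^{\beta}t_j$ with $|\beta|\leq k$ and $j\leq e$. The matrix of coefficients of these
elements is the reduction modulo $\mfm$ of a matrix over $S$ which does not depend on
$\mfm$. So for each $k$ the inequality says that certain minors of a fixed matrix lie
in $\mfm$. Let $\mfa$ be the ideal generated by $J$ and all these minors. A maximal
ideal $\mfm\supset J$ satisfies \eqref{hs} if and only if $\mfm\supset\mfa$.

Let $c\in Y$. By Corollary \ref{upper} and Lemma \ref{graph} (with $l=0$) applied to
$Z(c)$, there is a graph $u=\varphi(v)$ through a point $\pb\in Z(c)$, with at least
$d$ variables $v$, such that $g^*=0$ for all $g$ in $\I(Z(c))\supset J(c)$. The
substitution $t=(\varphi(v),v)-\pb$ therefore defines a surjection
$R_{\mfm_{\pb}}\to K[[v-\bar v]]$, and so $\mfm_{\pb}$ satisfies \eqref{hs}. Hence
$Y\subset\pi(V(\mfa))$.

Now let $c$ be in the closure of $Y$. By Lemma \ref{proper} there is a maximal ideal
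$\mfm\supset\mfa(c)$. It satisfies \eqref{hs}, so $\kdim R_{\mfm}\geq d$ by (B). Since
$\tau(z_j-c_j)=t_j$ for $j\leq e$, the map $\tau$ induces a local homomorphism
$(S/J(c))_{\mfm}\to R_{\mfm}$. By Theorem \ref{LR}(ii) the class $\zeta_i\in L$ of
$z_i$ has a minimal polynomial $\mu_i$ over $K$, and $\mu_i$ is separable. Thus
$\mu_i(z_i)\in\mfm$, and $\tau(\mu_i(z_i))=\mu_i(\zeta_i+t_i)$ is $t_i$ times a unit.
So the image of $\mfm$ generates the maximal ideal of $R_{\mfm}$, and (C) gives
$\kdim S/J(c)\geq d$.
\end{proof}

For $X\subset\Omega_{m+M,n+N}$ and $d\geq0$, let $X^{(d)}$ be the set of points of
$\Omega_{m,n}$ over which the fiber of $X$ has weak dimension at least $d$. The next
result is Theorem 6.6 of \cite{cel}.

\begin{thm}\label{add}
Assume $\operatorname{Char}K=0$. A $D$-semianalytic set $X\subset\Omega_{m+M,n+N}$ for
which $X^{(d)}$ is somewhere dense satisfies $\gdim X\geq m+n+d$.
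\end{thm}

\begin{proof}
The operation $X\mapsto X^{(d)}$ commutes with finite unions. We may therefore assume
that $X$ is defined by one ideal $I=\I(X)$ in one generalized ring of fractions $B$.
Let $J$ and $Z$ be as in \eqref{lift}, and let $\pi$ be the projection to the $e=m+n$
coordinates of $\Omega_{m,n}$. The fiber of $X$ over $c$ is a coordinate projection of
$Z(c)$, so $\wdim Z(c)\geq d$ for $c\in X^{(d)}$. By Lemma \ref{closed},
$\kdim S/J(c)\geq d$ on a nonempty open subset of $K^e$. Theorem \ref{main} and Lemma
\ref{slice} now give $\gdim X=\kdim S/J\geq e+d$.
\end{proof}

The proof of Theorem \ref{main} uses the characteristic only once, at the end of Lemma
\ref{graph}. We finish by showing that, for general $E$ and $K$, this use cannot be
avoided.

\begin{rem}
Let $K_0$ be a complete algebraically closed field of characteristic $p>0$ containing
an element $\varpi$ with $0<|\varpi|<1$, and elements
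$\alpha_0,\alpha_1,\ldots\in K_0^{\circ}$ whose residues are algebraically independent
over $\mathbb{F}_p$. Let $K$ be the completion of $K_0(\theta)$ in the Gauss norm. The
residue of $\theta$ is not a $p$-th power, so $\theta\notin K^p$. Choose
$\beta_i\in K_0$ with $|\beta_i|=|\varpi|^{1/(i+1)}$ and put
$$\alpha(\rho)=\sum_{i\geq0}\alpha_i\rho^i,\qquad
\beta(\rho)=\sum_{i\geq0}\beta_i\rho^i,\qquad
\gamma_i=\alpha_i^p+\theta\beta_i^p.$$
The Newton polygon of $\beta$ has infinitely many sides, all of length $1$ and negative
slope, so $\beta$ has a countably infinite set of zeros in $K^{\circ\circ}$. The
residues of the $\gamma_i$ are algebraically independent, so
$\mathbb{F}_p(\gamma_0,\gamma_1,\ldots)$ is trivially valued and
$E:=\mathbb{F}_p(\gamma_0,\gamma_1,\ldots)[[\varpi]]\subset K^{\circ}$ is a complete
discrete valuation ring. The series
$$F=x^p-\sum_{i\geq0}\gamma_i\rho^{pi}=(x-\alpha(\rho))^p-\theta\beta(\rho)^p$$
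belongs to $S_{1,1}(E,K)$. Since $\theta\notin K^p$, it vanishes at a point of
$\Omega_{1,1}$ exactly when $\beta(\rho)=0$ and $x=\alpha(\rho)$. Thus $X=V(F)$ is
countably infinite. Discs in $K$ are uncountable, so $\gdim X=0$. On the other hand the
Noetherian ring $S_{1,1}/\I(X)$ has infinitely many maximal ideals, so its Krull
dimension is at least $1$.
\end{rem}

\end{document}
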